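\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}

\begin{document}
\title{Sufficient and Necessary Conditions for Strict Identifiability\\ beyond the DINA Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gu and Xu (2019) characterized the $Q$-matrices that make the DINA model identifiable, and left open the minimal requirement for general cognitive diagnosis models. For these models, the standard guarantee over the whole parameter space asks for three identity submatrices. We prove that the DINA conditions, which ask for one, are sufficient and necessary for the strict identifiability of the monotone G-DINA model, or LCDM, whenever each item requires at most three attributes. For larger items we give a checkable sufficient condition, under which $K+O(\sqrt K)$ items can identify $K$ attributes. Some restriction on the items is unavoidable: among large random tests with one identity submatrix, almost all are identifiable under DINA and not under G-DINA. For the general restricted latent class model we settle the problem for every $Q$-matrix. Two identity submatrices and three items per attribute are sufficient and necessary.
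\end{abstract}

\section{Introduction}

Cognitive diagnosis models (CDMs) explain the responses to a test by a vector of binary latent attributes. A $Q$-matrix records the attributes that each item requires. The DINA model (Junker and Sijtsma, 2001) allows only two success probabilities per item. The G-DINA model (de la Torre, 2011) and the log-linear CDM (LCDM; Henson et al., 2009) allow one for each pattern of the required attributes. All three belong to the family of restricted latent class models (RLCMs; Xu, 2017; Gu and Xu, 2020).

The parameters of a CDM can be estimated and interpreted only if the response distribution determines them. A test is designed before its parameters are known, so one wants a condition on $Q$ alone that covers every parameter value. For the DINA model, Xu and Zhang (2016) gave necessary conditions and sufficient conditions, and Gu and Xu (2019) closed the gap between them. The latter paper observes that its conditions remain necessary for general CDMs, whose minimal requirement it leaves open.

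The known sufficient conditions for general CDMs are much stronger than this necessary one. Xu (2017) assumes two identity submatrices and a further inequality on the parameters. At DINA parameter values that inequality holds only if there is a third identity submatrix. Three such submatrices also appear in Gu (2025), and Gu and Xu (2020) give a version for general latent class spaces. Other work weakens the design requirement by excluding some parameter values, through generic identifiability (Chen et al., 2020; Gu and Xu, 2021) or through conditions on pairs of attributes (Culpepper, 2023). These arguments divide the test into three parts, as in Allman et al.\ (2009), and do not reach tests with a single identity submatrix and few other items. Lin and Xu (2026) characterize the identifiability of $Q$ itself in Boolean factor models, which is a different question.

This paper determines the minimal requirement in two settings. For the G-DINA model with at most three attributes per item, it is exactly the DINA requirement (Theorem~\ref{thm:three}). For the general RLCM, with no restriction on $Q$, it is two identity submatrices and three items per attribute (Theorem~\ref{thm:rlcm}). We also show that the first answer, although it extends to many designs with larger items (Theorem~\ref{thm:suff}), fails for most large tests (Theorem~\ref{thm:fail}). We do not obtain a G-DINA characterization that covers every $Q$-matrix. We do prove that no such characterization can work by inspecting a bounded number of columns at a time.

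Section 2 defines the models. Section 3 presents the results with examples, and Section 4 discusses what remains open. The Appendix proves the theorems. Two longer lemmas and the corollaries are proved in the Supplementary Material.

\section{Model Setup and Identifiability}

A test has $J$ binary items and measures $K$ attributes. The profile $\alpha\in\{0,1\}^K$ has probability $p_\alpha>0$. The $J\times K$ binary matrix $Q$ is known and has no zero row. We identify its row $q_j$ with the set of attributes required by item $j$, and write $\succeq$ for the coordinatewise order. Given $\alpha$, the responses $R_1,\dots,R_J$ are independent with success probabilities $\theta_j(\alpha)\in(0,1)$, so that
\begin{equation}\label{eq:pmf}
P(R=r)=\sum_{\alpha}p_\alpha\prod_{j=1}^J\theta_j(\alpha)^{r_j}\{1-\theta_j(\alpha)\}^{1-r_j},\qquad r\in\{0,1\}^J .
\end{equation}
Put $c_j=\theta_j(\one)$, and consider three assumptions.
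\begin{itemize}
\item[(A1)] $\theta_j(\alpha)=c_j$ if $\alpha\succeq q_j$, and $\theta_j(\alpha)<c_j$ otherwise.
\item[(A2)] $\theta_j(\alpha)$ depends only on $(\alpha_k:k\in q_j)$.
\item[(A3)] $\theta_j(\alpha)\ge\theta_j(\alpha')$ whenever $\alpha\succeq\alpha'$.
\end{itemize}
The \emph{general RLCM} consists of all parameters satisfying (A1). The \emph{G-DINA model} consists of those satisfying (A1)--(A3). The LCDM with the same constraints is the same model written on the logit scale. The DINA model is the submodel in which $\theta_j$ is constant on $\{\alpha:\alpha\not\succeq q_j\}$.

\begin{definition}
A model is (strictly) identifiable under $Q$ if no two distinct parameter sets $(\theta,p)$ and $(\bar\theta,\bar p)$ of the model give the same distribution \eqref{eq:pmf}.
\end{definition}

\begin{remark}
Identifiability is inherited by submodels. Our sufficient conditions therefore cover the additive CDM, the linear logistic model and the reduced RUM with positive main effects. Gu and Xu (2020) add to (A1) the assumption $\theta_j(\zero)\le\theta_j(\alpha)$. Theorem~\ref{thm:rlcm} holds with or without it, by the same proof.
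\end{remark}

\section{Main Results}

Gu and Xu (2019, Theorem 1) proved that the DINA model is identifiable if and only if the following two conditions hold.

\begin{condition}
(i) After a permutation of its rows, $Q=\binom{I_K}{Q^*}$. (ii) Every attribute is required by at least three items.
\end{condition}

\begin{condition}
The $K$ columns of $Q^*$ are distinct.
\end{condition}

A G-DINA item with three attributes has eight parameters, where a DINA item has two. The additional parameters turn out to need no additional items.

\begin{theorem}[G-DINA model]\label{thm:three}
Suppose that each item requires at most three attributes, or that $K\le4$. Then the G-DINA model is identifiable if and only if Conditions 1 and 2 hold.
\end{theorem}

\begin{example}
The G-DINA model is identifiable under both of the matrices
\[
Q=\begin{pmatrix}&I_3&\\0&1&1\\1&0&1\\1&1&0\end{pmatrix},\qquad
Q=\begin{pmatrix}\multicolumn{4}{c}{I_4}\\0&1&1&1\\1&0&1&1\\1&1&0&1\end{pmatrix}.
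\]
Each has a single identity submatrix. Each also has fewer than the $2K+1$ items that Gu and Xu (2021) use for generic identifiability.
\end{example}

Theorem~\ref{thm:three} is a case of a result that allows items of any size. For a set $B$ of attributes, call $q_j\cap B$ the \emph{trace} of item $j$ on $B$. Call a nonempty set $E\subseteq B$ \emph{removable from $B$} in either of the following cases.
\begin{itemize}
\item[(R1)] $E$ is the trace on $B$ of an item $j$ of $Q^*$, and the other rows of $Q^*$ contain a triangular submatrix on $E$. That is, $E=\{k_1,\dots,k_w\}$ and there are distinct items $h_1,\dots,h_w\ne j$ of $Q^*$ with $k_t\in q_{h_t}$, and $k_s\notin q_{h_t}$ for $s>t$.
\item[(R2)] $|E|=4$, and three different three-element subsets of $E$ are traces on $B$ of items of $Q^*$.
\end{itemize}

\begin{condition}
Starting from $B=\{1,\dots,K\}$, one can delete removable sets one after another until $B$ is empty.
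\end{condition}

\begin{theorem}\label{thm:suff}
Under Conditions 1 and 2, the G-DINA model is identifiable if either
\begin{itemize}
\item[(a)] Condition 3 holds, or
\item[(b)] every row of $Q^*$ that has $w$ ones occurs at least $2^w-1$ times in $Q^*$.
\end{itemize}
\end{theorem}

The proof shows that, under Conditions 1 and 2, the order of the deletions does not matter. Condition 3 can therefore be checked greedily. Triangular submatrices are also used by Lee and Gu (2025), who need two of them, each covering all the latent variables.

\begin{example}
Take a simple graph with $K$ edges, $m$ vertices and no isolated vertex, and let $Q^*$ be its vertex--edge incidence matrix. Conditions 1 and 2 hold. Two items of $Q^*$ share at most one attribute, so (R1) applies to every nonempty trace. Hence $K+m$ items suffice whenever $\binom m2\ge K$. For instance, 15 items identify 10 attributes, whereas three identity submatrices take 30.
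\end{example}

One might now conjecture that Conditions 1 and 2 always suffice. They do not. Fix a set $B$ of attributes, and suppose that $m\ge1$ items of $Q^*$ have a nonempty trace on $B$. For $T\subseteq B$, let $\mathcal R(T)$ be the set of those $m$ items that require no attribute of $T$. Let $r$ be the number of distinct sets $\mathcal R(T)$.

\begin{theorem}\label{thm:fail}
Let $Q=\binom{I_K}{Q^*}$. Suppose that some set $B$ can be partitioned into pairs so that any five of the $m$ items, repetitions allowed, have at least $40\log_2(2mr)$ whole pairs in common. Then the G-DINA model is not identifiable.
\end{theorem}

\begin{corollary}\label{cor:fail}
(a) Let $Q^*$ have $m$ rows of independent Bernoulli$(1/2)$ entries, where $m\ge3\log_2K$ and $\log m=o(\sqrt K)$. With probability tending to one as $K\to\infty$, the DINA model is identifiable and the G-DINA model is not.

(b) Let $K\ge4$ be even, and let $Q^*$ consist of $n\ge1$ copies of each row of $\one\one^\top-I_K$. The G-DINA model is identifiable if $n\ge2^{K-1}-1$. It is not identifiable if $n\le2^{K/80}/\{3K(K+2)\}$.
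\end{corollary}

The exponential growth in Theorem~\ref{thm:suff}(b) is thus unavoidable. Moreover, take $n=2^t$ and $K$ large in part (b). The model is not identifiable, yet every submatrix formed by $t$ columns, with zero rows deleted, gives an identifiable model. For DINA, by contrast, every failure of Conditions 1(ii) and 2 is visible in two columns.

The next two examples are verified in the Appendix.

\begin{example}\label{ex:48}
For $K=48$ and $Q^*=\one\one^\top-I_K$, Conditions 1 and 2 hold and the G-DINA model is not identifiable.
\end{example}

\begin{example}\label{ex:pos}
Requiring all main and interaction effects to be nonnegative does not restore sufficiency. There is a matrix satisfying Conditions 1 and 2 under which identifiability fails at parameters of the form
\[
\theta_j(\alpha)=\tfrac14\Big(1+\prod_{k\in M_j}\alpha_k+\delta\prod_{k\in q_j}\alpha_k\Big),\qquad M_j\subset q_j,\quad\delta>0,
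\]
for the items of $Q^*$.
\end{example}

When (A2) and (A3) are dropped, a single criterion covers all designs.

\begin{theorem}[General RLCM]\label{thm:rlcm}
The general RLCM is identifiable if and only if $Q$ contains two disjoint $K\times K$ identity submatrices and every attribute is required by at least three items.
\end{theorem}

So the second identity submatrix of Xu (2017) is necessary for this family, and a third is never needed. A single item requiring all the attributes can replace it.

\begin{corollary}\label{cor:mle}
Whenever Theorem~\ref{thm:three}, \ref{thm:suff} or \ref{thm:rlcm} gives identifiability, the maximum likelihood estimator is strongly consistent over any compact subset of the parameter space that contains the true value.
\end{corollary}

\section{Discussion}

The number of single-attribute items that a test needs depends on the model. The general RLCM needs two per attribute. The G-DINA model needs only one when no item requires more than three attributes, and such a test can be checked for G-DINA exactly as for DINA. When many large items overlap heavily, the DINA check is no longer enough.

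Two questions remain open. The first is the largest item size for which Theorem~\ref{thm:three} holds. By Example~\ref{ex:48} it lies between 3 and 46. The second is to decide the designs covered by neither Theorem~\ref{thm:suff} nor Theorem~\ref{thm:fail}. In the sufficiency proofs, monotonicity (A3) enters only through (R2), so (R1) and Theorem~\ref{thm:suff}(b) do not need it. Our counterexamples use special parameter values and say nothing against generic identifiability.

\section*{Appendix: Proofs of the Theorems}

\subsection*{Proof of Theorems \ref{thm:three} and \ref{thm:suff}}

\paragraph{Proof of Necessity.} The DINA model is a submodel, so Conditions 1 and 2 are necessary by Gu and Xu (2019, Theorem 1).

\paragraph{Proof of Sufficiency.} Assume Conditions 1 and 2, and let $(\theta,p)$ and $(\bar\theta,\bar p)$ give the same distribution. Item $k\le K$ requires only attribute $k$; put $g_k=\theta_k(\zero)<c_k$. From now on, ``item'' means an item of $Q^*$.

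In a copy $V_k$ of $\mathbb R^2$, take the basis $e_0=(1,g_k)$, $e_1=(1,c_k)$, with dual basis $\eps_0,\eps_1$. Define $\bar e_a$ and $\beps_a$ from the barred parameters. The index $k$ will be clear from context. Since $P(R_k=1)$ lies in both $(g_k,c_k)$ and $(\bar g_k,\bar c_k)$, we have $\bar g_k<c_k$ and $g_k<\bar c_k$. Hence
\begin{equation}\label{eq:signs}
\beps_0(e_0)>0,\quad\beps_1(e_1)>0,\quad
\beps_1(e_0)=\frac{g_k-\bar g_k}{\bar c_k-\bar g_k},\quad
\beps_0(e_1)=\frac{\bar c_k-c_k}{\bar c_k-\bar g_k}.
\end{equation}
Write $e_\alpha=\bigotimes_ke_{\alpha_k}$ and, for a set $S$ of items, $\theta_S=\prod_{j\in S}\theta_j$. The expectation of $\prod_{j\in S}R_j\,\bigotimes_{k\le K}(1,R_k)$ is
\begin{equation}\label{eq:F}
F_S=\sum_\alpha p_\alpha\theta_S(\alpha)e_\alpha=\sum_\alpha\bar p_\alpha\bar\theta_S(\alpha)\bar e_\alpha .
\end{equation}
This is a tensor form of the $T$-matrix identity of Xu (2017).

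If $g_k=\bar g_k$, then $\beps_1$ is a positive multiple of $\eps_1$ on $V_k$. Applying it to the $k$th factor of \eqref{eq:F} fixes $\alpha_k=1$ on both sides. The result is an identity of the same form without attribute $k$. Its weights are positive, and (A1)--(A3) hold for the traces. We call this \emph{conditioning on $k$}. The weights no longer sum to one, which will not matter.

Let $B=\{k:g_k\ne\bar g_k\}$. The main task is to show that $B$ is empty. Suppose not, and condition on every attribute outside $B$. Until further notice, $q_j$ denotes the trace on $B$.

Let $D_j$ be the operator on $\bigotimes_{k\in q_j}V_k$ with $D_je_\alpha=\theta_j(\alpha)e_\alpha$, and define $\bar D_j$ likewise. For $j\notin S$, both operators send $F_S$ to $F_{S\cup\{j\}}$. Call a function $f$ on $\{0,1\}^{q_j}$ \emph{$j$-available} if it is a linear combination of the functions $\theta_S(\alpha,\one)$ with $j\notin S$. Here $(\alpha,\one)$ sets the attributes outside $q_j$ to one. Applying $\eps_1$ to the factors outside $q_j$ gives
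\begin{equation}\label{eq:ker}
(D_j-\bar D_j)\sum_{\alpha\in\{0,1\}^{q_j}}p_{(\alpha,\one)}f(\alpha)e_\alpha=0\qquad\text{for every $j$-available $f$.}
\end{equation}
The same holds with the two parameter sets exchanged. Let $\one_{-k}$ be the profile that lacks only attribute $k$.

\begin{lemma}\label{lem:edge}
Let $k\in q_j$. The indicators of $\one$ and $\one_{-k}$ cannot both be $j$-available under both parameter sets.
\end{lemma}
\begin{proof}
Suppose they are. By \eqref{eq:ker}, $\bar D_je_{\one}=c_je_{\one}$. Thus $c_j$ is an eigenvalue of $\bar D_j$, and $c_j\le\bar c_j$. By symmetry, $c_j=\bar c_j$. Now apply $\beps_1\otimes\dots\otimes\beps_1$ to $(D_j-\bar D_j)e_{\one_{-k}}=0$. By \eqref{eq:signs}, this gives $\{\theta_j(\one_{-k})-c_j\}(g_k-\bar g_k)=0$. The first factor is nonzero by (A1), and the second because $k\in B$.
\end{proof}

\begin{lemma}\label{lem:R1}
No set is removable from $B$ by (R1).
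\end{lemma}
\begin{proof}
In the notation of (R1), consider $f=\prod_{t<w}\{\theta_{h_t}-\theta_{h_t}(\one_{-k_t})\}$ on $\{0,1\}^{q_j}$. Within $q_j$, item $h_t$ depends only on $k_1,\dots,k_t$. If the first zero of $\alpha$ is at $k_t$ with $t<w$, the $t$th factor therefore vanishes. At $\one$ and $\one_{-k_w}$, every factor is positive by (A1). The function $\theta_{h_w}$ takes different values at these two profiles. Multiplying $f$ by suitable affine functions of $\theta_{h_w}$ gives their two indicators. The same works for the barred parameters, contradicting Lemma~\ref{lem:edge}.
\end{proof}

The next lemma is the main step. It is proved in Section A1.

\begin{lemma}\label{lem:R2}
No set is removable from $B$ by (R2).
\end{lemma}

We also need a combinatorial fact, valid for any set $B'$ of attributes.

\begin{lemma}\label{lem:comb}
Let $E$ be the trace of item $j$ on $B'$. Suppose that $|E|\in\{1,2\}$, or that $|E|=3$ and another item meets $E$ in exactly one attribute. Then $E$ is removable from $B'$ by (R1).
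\end{lemma}
\begin{proof}
By Conditions 1 and 2, the rows other than $j$ have distinct nonzero columns on $E$. For $|E|=1$ this is (R1). For $|E|=2$, take an item that contains exactly one attribute of $E$, and then an item other than $j$ that contains the other. For $|E|=3$, start with the given item and treat the two remaining attributes in the same way. The chosen items have different traces on $E$, so they are distinct.
\end{proof}

\emph{Under Condition 3, $B$ is empty.} Let $E$ be the first deleted set that meets $B$. It is deleted from a set containing $B$. If it is deleted by (R1), then $E\cap B$ inherits the triangular submatrix and is removable from $B$. If it is deleted by (R2) and $E\subseteq B$, then $E$ is removable from $B$. In the remaining case, one of the three items in (R2) has a trace of size one or two on $B$, and Lemma~\ref{lem:comb} applies. Each case contradicts Lemma~\ref{lem:R1} or Lemma~\ref{lem:R2}. The same argument shows that every nonempty set of attributes has a removable subset, so greedy deletion cannot get stuck.

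\emph{Under the hypothesis of Theorem~\ref{thm:suff}(b), $B$ is empty.} As in the lexicographic argument of Gu and Xu (2019), choose $k\in B$ whose column of $Q^*$ is minimal under $\succeq$ among the attributes of $B$. By Condition 2, the rows that omit $k$ cover $B\setminus\{k\}$.

Take one such row, with nonempty trace $E$. Assign a different copy $h_\beta$ of the row to each $\beta\in\{0,1\}^E\setminus\{\one\}$. The product $\prod_\beta\{\theta_{h_\beta}-\theta_{h_\beta}(\beta)\}$ is a positive multiple of $\prod_{l\in E}\alpha_l$. Multiplying over the distinct rows that omit $k$ gives a function that is nonzero exactly at $\one$ and $\one_{-k}$. Two further items $i\ne j$ require $k$. Multiplying by affine functions of $\theta_i$ makes both indicators $j$-available. This works for both parameter sets and contradicts Lemma~\ref{lem:edge}.

\emph{If $B$ is empty, the parameters agree.} Return to the full model. Fix $k$, condition on all other attributes, and take items $i\ne j$ that require $k$. The functions $1$ and $\theta_i$ span all functions of $\alpha_k$, so \eqref{eq:ker} gives $D_j=\bar D_j$ on $V_k$. The eigenline for the larger eigenvalue contains both $e_1$ and $\bar e_1$, so $c_k=\bar c_k$. Hence $e_\alpha=\bar e_\alpha$ for all $\alpha$. Taking $S=\emptyset$ and $S=\{j\}$ in \eqref{eq:F} gives $p=\bar p$ and $\theta=\bar\theta$. This proves Theorem~\ref{thm:suff}.

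\emph{The hypotheses of Theorem~\ref{thm:three} imply Condition 3.} Let $B'$ be any nonempty set of attributes, and let $E$ be a smallest nonempty trace on $B'$. Then $|E|\le3$; when $K=4$, this uses Condition 2. If Lemma~\ref{lem:comb} applies, $E$ is removable.

Otherwise $|E|=3$, and no item meets $E$ in one attribute. Since the columns are distinct, two items meet $E$ in different pairs, say $\{2,4\}$ and $\{1,4\}$ with $E=\{1,2,4\}$. Their traces on $B'$ have at least three elements by minimality, and at most three by hypothesis. So these traces are $\{2,4,k\}$ and $\{1,4,k'\}$ with $k,k'\notin E$. If $k=k'$, then (R2) applies. If not, the two traces share exactly one attribute, and Lemma~\ref{lem:comb} applies to them. \qed

\subsection*{Proof of Theorem \ref{thm:fail} and of Examples \ref{ex:48} and \ref{ex:pos}}

Two attributes that every item of $Q^*$ treats alike are not identifiable; this is why Condition 2 is necessary. We start from item response functions that treat the members of each pair alike. We then perturb them to satisfy (A1), and correct the resulting error by changing $p$ and $\bar p$.

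Label the items that meet $B$ by $1,\dots,m$. Describe a profile on $B$ by the set $T$ of attributes it lacks. Let $[T]$ be the set of pairs that meet $T$, and let $N_j$ be the set of pairs not contained in $q_j$. Thus $j\in\mathcal R(T)$ implies $[T]\subseteq N_j$. For $\nu\in\mathbb R^m$, put $\mu(\nu)=\bigotimes_j(1,\nu_j)$, and write $\one_A$ for the indicator vector of a set $A$ of items.

Let $\zeta=(\zeta_1,\dots,\zeta_m)$ map sets $U$ of pairs to $[0,1]^m$. Assume that $\zeta_j(U)$ is nonincreasing in $U$ and depends only on $U\setminus N_j$. Say that $\nu$ is \emph{reachable from $T$} if there are a set $H$ of pairs disjoint from $[T]$, and a family of \emph{small} subsets of $H$ closed under taking subsets, such that:
\begin{itemize}
\item[(i)] no two small sets, equal or not, cover $H$;
\item[(ii)] if $U\subseteq H$ is not small, then $U$ lies in no $N_i$, and $\zeta(U\cup U')=\nu$ for all $U'\subseteq[T]$.
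\end{itemize}
Property (i) is the $Q^{(2)}$ condition from multiparty computation (Hirt and Maurer, 2000). The following lemma is proved in Section A2.

\begin{lemma}\label{lem:con}
Suppose that for every $\delta$ and every nonempty $T$ with $\mathcal R(T)\ne\emptyset$, the tensor
\begin{equation}\label{eq:def}
\mu\big(\zeta([T])+\delta\one_{\mathcal R(T)}\big)-\mu\big(\zeta([T])\big)
\end{equation}
lies in the span of the $\mu(\nu)$ with $\nu$ reachable from $T$. Then the G-DINA model is not identifiable. If $B$ contains all the attributes, both parameter sets can be taken to have $\theta_j(T)=\{1+\zeta_j([T])+\delta I(j\in\mathcal R(T))\}/4$ on $Q^*$, for any sufficiently small $\delta>0$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:fail}.}
Call $\tau=(A,t)$ a \emph{task} if $A$ is one of the $r$ sets $\mathcal R(T)$ and $t\in\{0,\frac1{m+1},\dots,\frac m{m+1}\}$. There are at most $2mr$ tasks. We first find sets $H_\tau$ of pairs such that
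\begin{equation}\label{eq:blocks}
H_\tau\not\subseteq N_{i_1}\cup\dots\cup N_{i_5}\cup H_{\tau'}\cup H_{\tau''}
\qquad\text{for all }i_1,\dots,i_5\text{ and all }\tau',\tau''\ne\tau .
\end{equation}
Put each pair in each $H_\tau$ independently with probability $1/3$. At least $L=40\log_2(2mr)$ pairs lie outside $N_{i_1}\cup\dots\cup N_{i_5}$. Each of them witnesses \eqref{eq:blocks} with probability at least $4/27$. Since $(23/27)^5<1/2$, the probability of any failure is at most $(2mr)^8(23/27)^L<1$. Fix sets satisfying \eqref{eq:blocks}.

Say that $U$ \emph{activates} $\tau=(A,t)$ for $j$ if $j\in A$ and $(U\cap H_\tau)\setminus N_j$ lies in no set $N_i\cup H_{\tau'}$ with $\tau'\ne\tau$. Let $\zeta_j(U)$ be the least $t$ among the tasks that $U$ activates for $j$, or $1$ if there is none. This function is nonincreasing and depends only on $U\setminus N_j$.

Fix $T$ with $A=\mathcal R(T)\ne\emptyset$, and fix $i_0\in A$. Since $[T]\subseteq N_{i_0}$, we have $\zeta([T])=\one$. For $\tau=(A,t)$, take $H=H_\tau\setminus N_{i_0}$. Call $U\subseteq H$ small if it lies in some $N_i\cup N_{i'}\cup H_{\tau'}$ with $\tau'\ne\tau$. Then (i) follows from \eqref{eq:blocks}.

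Let $U\subseteq H$ not be small, and let $U'\subseteq[T]$. The set $U\cup U'$ activates $\tau$ for every $j\in A$. It activates no other task, because it lies in $N_{i_0}\cup H_\tau$. Hence $\nu_t=\one+(t-1)\one_A$ is reachable from $T$. The tensor $\mu(\nu_t)$ is a polynomial in $t$ of degree at most $m$. Its values at our $m+1$ points therefore span its values at $t=1+\delta$ and $t=1$, and Lemma~\ref{lem:con} applies. \qed

\paragraph{Proof for Example~\ref{ex:48}.}
Split the attributes into 24 pairs indexed by $\mathbb Z_{24}$. Each item omits one attribute, so each $N_j$ consists of one pair. Give the two items with $N_j=\{s\}$ the triangles $s+\{7,8,10\}$ and $s+\{7,11,16\}$. The 48 triangles are edge-disjoint. Their edges are exactly those with differences $\pm1,\pm2,\pm3,\pm4,\pm5,\pm9$. Let $\zeta_j(U)$ be $0$ if $U$ contains an edge of the triangle of $j$, and $1$ otherwise.

A nonempty $T$ with $\mathcal R(T)\ne\emptyset$ is a single attribute. It lies in some pair $s$ and is omitted by one item $j$. Call sets of size at most one small. No edge joins $s$ to the triangle of $j$, so taking that triangle as $H$ shows that $\one-\one_{\{j\}}$ is reachable. The set $s+\{0,6,12,18\}$ contains no edge, so $H=s+\{6,12,18\}$ shows that $\one$ is reachable. The tensor \eqref{eq:def} equals $\delta\{\mu(\one)-\mu(\one-\one_{\{j\}})\}$, and Lemma~\ref{lem:con} applies. \qed

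\paragraph{Proof for Example~\ref{ex:pos}.}
Let $Q^*$ have 56 items, split into four colours of 14 items each. For each colour and each two-element set $A$ of items, create a pair of attributes with that colour and with label $A$. Each attribute is required by all items except a nonempty set of items that have its colour and lie outside its label. There are at least $2^{12}-1$ choices for this set, and only $3080$ attributes of each colour. So the sets can be chosen distinct, and Conditions 1 and 2 hold. Let $\zeta_j(U)$ be $0$ if $j$ belongs to the label of a pair in $U$, and $1$ otherwise. This gives the stated form of $\theta_j$.

Fix a nonempty $T$ and $i_0\in\mathcal R(T)$. Let $S_0$ be the union of the labels in $[T]$, which is disjoint from $\mathcal R(T)$. The tensor \eqref{eq:def} lies in the span of the $\mu(\one-\one_S)$ with $S\supseteq S_0$. For such an $S$, let $H$ consist of the pairs outside $N_{i_0}$ whose labels lie in $S$. Call $U\subseteq H$ small if its labels miss some element of $S$, or if $U$ lies in some $N_i$. Property (ii) is then clear for $\nu=\one-\one_S$.

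Given two small sets, choose a label in $S$ that contains their at most two missed elements. Choose a colour different from those of $i_0$ and of the at most two items $i$ involved. The pair with this label and colour lies in $H$ and in neither small set. So (i) holds, and Lemma~\ref{lem:con} applies. \qed

\subsection*{Proof of Theorem \ref{thm:rlcm}}

\paragraph{Proof of Necessity.} Condition 1 is necessary because DINA is a submodel. Suppose that only one item, say item $k$, has $q_k=\{k\}$, and take DINA parameters. Let $\beta$ be the profile that has only attribute $k$. The classes $\zero$ and $\beta$ differ only on item $k$. Lower the single value $\theta_k(\zero)=g$ to some $\bar g\in(0,g)$, and set
\[
\bar p_{\zero}=p_{\zero}\,\frac{c_k-g}{c_k-\bar g},\qquad\bar p_\beta=p_\beta+p_{\zero}-\bar p_{\zero}.
\]
Assumption (A1) still holds, and the response distribution is unchanged.

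\paragraph{Proof of Sufficiency.} We combine the eigenvector method of Anderson (1954) with the shift of the $T$-matrix used by Xu (2017). For $l=1,2$, let $T_l$ have entries $\theta_S(\alpha)$, where $S$ runs over the subsets of the $l$th identity block. Replacing each $\theta_j$ by $c_j-\theta_j$ is an invertible row operation. Afterwards, index the row $S$ by the set $\beta$ of attributes whose items are not in $S$. By (A1), the entry $(\beta,\alpha)$ is nonzero exactly when $\beta\succeq\alpha$. So the shifted matrix is lower triangular, in a linear order extending $\succeq$, and $T_l$ is invertible.

Let $P=\operatorname{diag}(p)$. The response distribution determines $M=T_1PT_2^\top$. For each item $j$ outside the two blocks, it also determines $M_j=T_1P\operatorname{diag}(\theta_j)T_2^\top$, and hence
\begin{equation}\label{eq:eig}
M_jM^{-1}=T_1\operatorname{diag}(\theta_j)T_1^{-1}.
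\end{equation}
Given an attribute $k$, choose such an item $j$ with $k\in q_j$. Let $i$ be the item for $k$ in the first block. The eigenspace of \eqref{eq:eig} for the largest eigenvalue is spanned by the columns of $T_1$ with $\alpha\succeq q_j$. Each of them has entry $1$ at $S=\emptyset$ and entry $c_i$ at $S=\{i\}$. So $c_i$ is determined. Transposing $M$ and $M_j$ does the same for the second block.

Two parameter sets with the same distribution can therefore be shifted by the same constants. For the shifted matrices,
\[
\bar T_1^{-1}T_1=\bar P\,\bar T_2^\top(T_2^\top)^{-1}P^{-1}.
\]
The left side is lower triangular and the right side is upper triangular, so both are diagonal. The rows $S=\emptyset$ consist of ones, which forces $T_1=\bar T_1$. Then $PT_2^\top=\bar P\bar T_2^\top$, which gives $P=\bar P$ and $T_2=\bar T_2$ for the same reason. Equation \eqref{eq:eig} determines the remaining $\theta_j$. \qed

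\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Allman, E.~S., Matias, C., and Rhodes, J.~A. (2009). Identifiability of parameters in latent structure models with many observed variables. \emph{Annals of Statistics}, 37:3099--3132.
\item Anderson, T.~W. (1954). On estimation of parameters in latent structure analysis. \emph{Psychometrika}, 19:1--10.
\item Chen, Y., Culpepper, S., and Liang, F. (2020). A sparse latent class model for cognitive diagnosis. \emph{Psychometrika}, 85:121--153.
\item Culpepper, S.~A. (2023). A note on weaker conditions for identifying restricted latent class models for binary responses. \emph{Psychometrika}, 88:158--174.
\item de la Torre, J. (2011). The generalized DINA model framework. \emph{Psychometrika}, 76:179--199.
\item Gu, Y. (2025). Unfolding tensors to identify the graph in discrete latent bipartite graphical models. arXiv:2501.10897.
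\item Gu, Y. and Xu, G. (2019). The sufficient and necessary condition for the identifiability and estimability of the DINA model. \emph{Psychometrika}, 84:468--483.
\item Gu, Y. and Xu, G. (2020). Partial identifiability of restricted latent class models. \emph{Annals of Statistics}, 48:2082--2107.
\item Gu, Y. and Xu, G. (2021). Sufficient and necessary conditions for the identifiability of the $Q$-matrix. \emph{Statistica Sinica}, 31:449--472.
\item Henson, R.~A., Templin, J.~L., and Willse, J.~T. (2009). Defining a family of cognitive diagnosis models using log-linear models with latent variables. \emph{Psychometrika}, 74:191--210.
\item Hirt, M. and Maurer, U. (2000). Player simulation and general adversary structures in perfect multiparty computation. \emph{Journal of Cryptology}, 13:31--60.
\item Junker, B.~W. and Sijtsma, K. (2001). Cognitive assessment models with few assumptions, and connections with nonparametric item response theory. \emph{Applied Psychological Measurement}, 25:258--272.
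\item Lee, S. and Gu, Y. (2025). On theoretical identifiability of discrete latent causal graphical models. arXiv:2505.18410.
\item Lin, M. and Xu, G. (2026). Characterizing identifiability in Boolean factor models. arXiv:2610.02682.
\item Xu, G. (2017). Identifiability of restricted latent class models with binary responses. \emph{Annals of Statistics}, 45:675--707.
\item Xu, G. and Zhang, S. (2016). Identifiability of diagnostic classification models. \emph{Psychometrika}, 81:625--649.
\end{list}

\bigskip
\noindent{\LARGE\bf Supplementary Material}

\section*{A1: Proof of Lemma \ref{lem:R2}}

Suppose that $E=\{1,2,3,4\}\subseteq B$, and that items $X,Y,Z$ have traces $E\setminus\{1\}$, $E\setminus\{2\}$ and $E\setminus\{3\}$. These items do not depend on $B\setminus E$. We sum out those attributes by applying $\eps_0+\eps_1=\beps_0+\beps_1$ to their factors in \eqref{eq:F}. The situation is symmetric under permutations of $1,2,3$, with the items permuted accordingly, and under exchange of the two parameter sets. We use both symmetries freely.

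For $i\in\{1,2,3\}$ and an item $H\in\{X,Y,Z\}$ that requires $i$, let $\Delta_{i,H}\ge0$ be the decrease in $\theta_H$ when $\alpha_i$ is changed to $0$ in the profile $(1,1,1,0)$. At the profile $(a,b,1,d)$, denote the weight and the three success probabilities by $p_{abd}$, $x_{bd}$, $y_{ad}$ and $z_{abd}$. Then
\[
\Delta_{1,Y}=y_{10}-y_{00},\quad\Delta_{2,X}=x_{10}-x_{00},\quad\Delta_{1,Z}=z_{110}-z_{010},\quad\Delta_{2,Z}=z_{110}-z_{100}.
\]
In barred coordinates, equation \eqref{eq:ker} for item $Z$ reads
\begin{equation}\label{eq:row}
\sum_{a,b,d}p_{abd}\,f(a,b,d)\,(z_{abd}-\bar z_{a'b'd'})\,\beps_{a'}(e_a)\,\beps_{b'}(e_b)\,\beps_{d'}(e_d)=0 .
\end{equation}
It holds for all $a',b',d'$ and all $f$ in the span of $1,x,y,xy$. Recall that $\beps_1(e_0)\ne0$ for all four attributes.

\paragraph{Step 1: $\Delta_{i,H}>0$ if $g_i>\bar g_i$ or $c_4\ne\bar c_4$.}
It suffices to treat $\Delta_{1,Y}$. Suppose that $y_{10}=y_{00}$, and fix $b$. The function $f=(y-y_{00})(x-x_{1-b,1})$ vanishes unless $\alpha_4=1$ and $\alpha_2=b$, and $x_{11}\ne x_{01}$ by (A1). Put $w_a=p_{ab1}(y_{a1}-y_{00})\beps_1(e_a)$. Then $w_1>0$, and \eqref{eq:row} with $a'=1$ gives
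\[
w_0(z_{0b1}-\bar z_{1b'd'})+w_1(z_{1b1}-\bar z_{1b'd'})=0\qquad\text{whenever }\beps_{b'}(e_b)\beps_{d'}(e_1)\ne0 .
\]

If $g_1>\bar g_1$, then $w_0\ge0$ by (A3) and \eqref{eq:signs}. Take $b=0$ and $d'=1$, and subtract the equations for $b'=0,1$. This gives $(w_0+w_1)(\bar z_{111}-\bar z_{101})=0$, contradicting (A1).

If $c_4\ne\bar c_4$, take $b=b'=1$ and subtract the equations for $d'=0,1$. This gives $w_0+w_1=0$, and then $w_1(z_{111}-z_{011})=0$. Again (A1) is contradicted.

\paragraph{Step 2: the case $c_4=\bar c_4$.}
Two of the differences $g_i-\bar g_i$, $i\le3$, have the same sign. By symmetry, assume $g_1>\bar g_1$ and $g_2>\bar g_2$. By Step 1, $\Delta_{1,Y}$, $\Delta_{2,X}$ and $\Delta_{1,Z}$ are positive. Take $(a',b',d')=(1,1,0)$ in \eqref{eq:row}. The terms with $d=1$ vanish by \eqref{eq:signs}. At $d=0$, the functions $1,x,y,xy$ span all functions of $(a,b)$. Hence $z_{ab0}=\bar z_{110}$ for all $a,b$, contradicting $\Delta_{1,Z}>0$.

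\paragraph{Step 3: the case $c_4\ne\bar c_4$.}
By Step 1, every $\Delta_{i,H}$ is positive under both parameter sets. The numbers $g_4,c_4,\bar g_4,\bar c_4$ are distinct, so no two of $\eps_0,\eps_1,\beps_0,\beps_1$ are proportional on $V_4$. Binary quadratic forms make up a three-dimensional space, and evaluations at any three of these covectors are independent. So there are nonzero constants with
\begin{equation}\label{eq:quad}
\lambda_0G(\eps_0)+\lambda_1G(\eps_1)=\bar\lambda_0G(\beps_0)+\bar\lambda_1G(\beps_1)
\end{equation}
for every quadratic form $G$ on $V_4^*$.

Put $\phi_{ad}=c_Y-y_{ad}$. By (A1), $\phi_{11}=0$ and the other three values are positive. For $\xi\in V_1^*$ and $\eta\in V_4^*$, define the $2\times2$ matrix
\[
M(\xi,\eta)=\sum_{a,b,d}\xi(e_a)\,\beps_1(e_b)\,\eta(e_d)\,p_{abd}\,\phi_{ad}\binom{1}{x_{bd}}(1,\ z_{abd}).
\]
By \eqref{eq:row} with $f=\phi$ and $f=\phi x$, the second column of $M(\beps_{a'},\beps_{d'})$ is $\bar z_{a'1d'}$ times the first. Its determinant is thus zero. By \eqref{eq:quad}, the quadratic form
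\[
\Psi(\xi)=\lambda_0\det M(\xi,\eps_0)+\lambda_1\det M(\xi,\eps_1)
\]
vanishes at $\xi=\beps_0$ and at $\xi=\beps_1$. It is therefore a multiple of $\xi(\bar e_0)\xi(\bar e_1)$.

We compare coefficients in the variables $s_a=\xi(e_a)$. Expanding the determinant gives
\[
\det M(\xi,\eps_d)=\gamma\,(x_{1d}-x_{0d})\sum_{a,a'}s_as_{a'}\,\phi_{ad}\phi_{a'd}\,p_{a0d}\,p_{a'1d}\,(z_{a'1d}-z_{a0d}),
\]
where $\gamma=\beps_1(e_0)\beps_1(e_1)\ne0$ is computed in $V_2$. Since $\phi_{11}=0$, the case $d=1$ contributes only to $s_0^2$. Up to the common nonzero factor $\lambda_0\gamma\Delta_{2,X}$, the coefficient of $s_1^2$ in $\Psi$ is $\phi_{10}^2\,p_{100}\,p_{110}\,\Delta_{2,Z}>0$. The coefficient of $s_0s_1$ is $\phi_{00}\phi_{10}\tau_1$, where
\[
\tau_1=p_{000}\,p_{110}\,(z_{110}-z_{000})+p_{100}\,p_{010}\,(z_{010}-z_{100}).
\]
On the other hand,
\[
(c_1-g_1)^2\,\xi(\bar e_0)\xi(\bar e_1)=\{(c_1-\bar g_1)s_0+(\bar g_1-g_1)s_1\}\{(c_1-\bar c_1)s_0+(\bar c_1-g_1)s_1\}.
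\]
Compare the ratio of the $s_0s_1$ coefficient to the $s_1^2$ coefficient in the two forms. As $\bar c_1>g_1$, we find that $\tau_1$ has the same sign, possibly zero, as $\kappa_1$, where
\[
\kappa_i=\frac{(c_i-\bar g_i)(\bar c_i-g_i)+(\bar g_i-g_i)(c_i-\bar c_i)}{\bar g_i-g_i}.
\]
Exchanging attributes 1 and 2 shows that $\kappa_2$ has the same sign as
\[
\tau_2=p_{000}\,p_{110}\,(z_{110}-z_{000})+p_{100}\,p_{010}\,(z_{100}-z_{010}).
\]
Now $\tau_1+\tau_2=2p_{000}\,p_{110}(z_{110}-z_{000})>0$, because $z_{110}>z_{100}\ge z_{000}$. So one of $\kappa_1,\kappa_2$ is positive. The same holds for each pair from $\kappa_1,\kappa_2,\kappa_3$, so at least two of the three are positive.

Exchanging the two parameter sets leaves the numerator of $\kappa_i$ unchanged and negates its denominator. Hence at least two of the three are also negative, which is impossible. \qed

\section*{A2: Proof of Lemma \ref{lem:con}}

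\paragraph{Step 1: a polynomial identity suffices.}
Set $\sigma_k=1$ for the first attribute of each pair and $\sigma_k=-1$ for the second. Write $z^T=\prod_{k\in T}z_k$ and $\vartheta(T)=\zeta([T])+\delta\one_{\mathcal R(T)}$. For $0<\delta<1$, the functions $\theta_j=(1+\vartheta_j)/4$ take values in $(0,1)$ and satisfy (A1)--(A3) on $B$. For real arrays $x,\bar x$ indexed by $T\subseteq B$, define the tensor-valued polynomial
\[
\Phi(x,\bar x)=\sum_{T\subseteq B}\mu(\vartheta(T))\,\big\{x(T)(z+\sigma)^T-\bar x(T)z^T\big\}.
\]
Suppose that $\Phi(x,\bar x)=0$ with all entries of $x$ and $\bar x$ positive. For $k\in B$, take $c_k=\bar c_k=3/4$, $\bar g_k=1/2$ and $g_k=1/2+\sigma_k/8$. Identify $e_1=\bar e_1$ with $1$ and $\bar e_0$ with $z_k/(2-\sigma_k)$. Then $e_0$ becomes $(z_k+\sigma_k)/2$. So \eqref{eq:F} holds for all $S$, with $\bar\theta_j=\theta_j$ on $Q^*$ and with weights
\[
p(T)=2^{|T|}x(T),\qquad\bar p(T)=\bar x(T)\prod_{k\in T}(2-\sigma_k).
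\]
By \eqref{eq:F} with $S=\emptyset$, the two sets of weights have the same total, so we can normalize them together. The tensors $F_S$ determine the response distribution. We thus have two distinct parameter sets on $B$ with the same distribution.

To extend them beyond $B$, let the other attributes be uniform and independent of those in $B$, with the same single-attribute items under both parameter sets. Give the items of $Q^*$ that miss $B$ the initial value $\theta_j=1/2$. Then, for every item of $Q^*$, halve $\theta_j$ once for each required attribute outside $B$ that the profile lacks. Assumptions (A1)--(A3) hold. Given the attributes outside $B$, the two sides of \eqref{eq:F} are multiplied by the same constant, so they remain equal.

\paragraph{Step 2: a solution for $\delta=0$.}
For a pair $s$ with variables $u_s$ and $v_s$, let
\[
h_s=2u_s+v_s+u_sv_s,\qquad\bar h_s=u_s+2v_s+u_sv_s .
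\]
Then $h_s(u_s+1,v_s-1)=\bar h_s(u_s,v_s)$. Let $x^0$ and $\bar x^0$ be the coefficient arrays of $\prod_s(1+h_s)$ and $\prod_s(1+\bar h_s)$. All their entries are positive. When $\delta=0$, the vector $\vartheta(T)$ depends only on $[T]$, and grouping the terms by $[T]$ gives $\Phi(x^0,\bar x^0)=0$.

For general $\delta$, it follows that $\Phi(x^0,\bar x^0)$ is the sum over $T$ of the tensor \eqref{eq:def} times $x^0(T)(z+\sigma)^T-\bar x^0(T)z^T$. Terms with $\mathcal R(T)=\emptyset$ vanish. So does the term $T=\emptyset$, because $x^0(\emptyset)=\bar x^0(\emptyset)=1$. Hence $\Phi(x^0,\bar x^0)$ tends to zero with $\delta$, and by hypothesis it is a linear combination of terms
\begin{equation}\label{eq:terms}
\mu(\nu)\,z^{T_0},\qquad T_0\subseteq T,\quad\nu\text{ reachable from }T .
\end{equation}

\paragraph{Step 3: correction.}
Let $\Phi_0$ be the restriction of $\Phi$ to arrays supported on $\{T':\mathcal R(T')=\emptyset\}$. This linear map does not depend on $\delta$. We claim that its image contains every term \eqref{eq:terms}. With $H$ as in the definition of reachability, set
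\[
G(u)=\sum_{U\subseteq H\text{ not small}}u^U(1-u)^{H\setminus U}.
\]
Every monomial of $G$ is $u^W$ for a set $W$ that is not small. The sum over all $U\subseteq H$ equals one, so
\[
G(u+1)-1=-\sum_{U\text{ small}}(1+u)^U(-u)^{H\setminus U}.
\]
By (i), the monomials of this polynomial also belong to sets that are not small.

Let $x'$ and $\bar x'$ be the coefficient arrays of $(z-\sigma)^{T_0}G(u)$ and $z^{T_0}\{G(u+1)-1\}$. These polynomials are multi-affine because $H$ is disjoint from $[T_0]$. By (ii), every $T'$ in their supports has $\mathcal R(T')=\emptyset$ and $\vartheta(T')=\nu$. Therefore
\[
\Phi_0(x',\bar x')=\mu(\nu)\big[z^{T_0}G(u+1)-z^{T_0}\{G(u+1)-1\}\big]=\mu(\nu)z^{T_0},
\]
which proves the claim.

Fix a linear right inverse of $\Phi_0$ on its image, and apply it to $-\Phi(x^0,\bar x^0)$. Adding the result to $(x^0,\bar x^0)$ gives a zero of $\Phi$. The correction tends to zero with $\delta$, so all entries are positive for small $\delta>0$. Step 1 completes the proof. \qed

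\section*{A3: Proof of Corollary \ref{cor:fail}}

(a) The probability that $Q^*$ has two equal columns, a column with fewer than two ones, or a zero row is at most $K^22^{-m}+K(m+1)2^{-m}+m2^{-K}\to0$. So Conditions 1 and 2 hold with probability tending to one.

Let $B$ consist of $\ell=\lfloor K/2\rfloor$ fixed disjoint pairs. Five given items have a given pair in common with probability at least $2^{-10}$, independently over the pairs. By Chernoff's bound, any five items have at least $2^{-11}\ell$ pairs in common, except with probability at most $m^5\exp(-2^{-13}\ell)\to0$.

Let $s=\lceil2\log_2(mK)\rceil$. The probability that $Q^*$ has an $s\times s$ submatrix of zeros is at most $(mK)^s2^{-s^2}\to0$. If there is none, every $T$ has $|T|<s$ or $|\mathcal R(T)|<s$. Then $r\le(K+1)^s+(m+1)^s$, so $\log_2(2mr)=O(\log^2(mK))=o(K)$. Theorem~\ref{thm:fail} applies.

(b) Conditions 1 and 2 hold, and the first statement is Theorem~\ref{thm:suff}(b). For the second, let $B$ contain all the attributes. Then $m=nK$ and $r=K+2$, and any five items have at least $K/2-5$ pairs in common. The bound on $n$ gives $40\log_2(2mr)\le K/2-40\log_2(3/2)<K/2-5$, so Theorem~\ref{thm:fail} applies. \qed

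\section*{A4: Proof of Corollary \ref{cor:mle}}

On a compact parameter set, the finitely many probabilities \eqref{eq:pmf} are continuous and bounded away from zero. The average log-likelihood therefore converges almost surely and uniformly to its expectation. By Jensen's inequality and identifiability, this continuous limit has the true parameter as its only maximizer. Compactness then forces every sequence of maximum likelihood estimators to converge to it. \qed

\end{document}
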